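\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cantor}{2^\omega}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Er}{\mathrel{E}}
\newcommand{\Fr}{\mathrel{F}}
\newcommand{\concat}{{}^{\smallfrown}}
\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Joins, Free Orbits, and Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marks determined which countable Borel equivalence relations are uniformly universal in several natural families. We strengthen this classification in two ways.

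First, we remove the uniformity hypothesis for the relations $\equiv_{(<\alpha)}$ given by iterated Turing jumps, and we determine exactly when one of them is Borel reducible to another. This follows from a nonuniversality and rigidity theorem for relations that contain truth-table equivalence and are closed under joins of iterates.

Second, we show that a relation whose generators have no free $\F_2$-orbit is Borel reducible to recursive isomorphism on $\cantor$. Thus, for each countable group, either its shift is uniformly universal or all of its Borel actions reduce to recursive isomorphism on $\cantor$.
\end{abstract}

\section{Introduction}

\subsection{Introduction}

A countable Borel equivalence relation is universal if all others are Borel reducible to it. It is uniformly universal if the reductions can be chosen to respect given generating families. In \cite[Theorem 1.6]{M}, Marks decided uniform universality for five classes: (1) shift actions, (2) conjugation actions on subgroups, (3) permutation actions, (4) the relations defined by iterated jumps, and (5) relations closed under countable uniform joins. He conjectured that universality and uniform universality always agree \cite[Conjecture 1.4]{M}. The negative halves of his classification exclude only uniform reductions. The purpose of this paper is to strengthen them.

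We start with part (4), where uniformity can be removed altogether. For an additively indecomposable computable ordinal $\alpha$, write $x\equiv_{(<\alpha)}y$ if $x\leq_T y^{(\delta)}$ and $y\leq_T x^{(\delta)}$ for some $\delta<\alpha$. With its usual generators, this relation is uniformly universal exactly when $\alpha=\delta\cdot\omega$ for some $\delta<\alpha$ \cite[Theorem 1.6(4)]{M}.

\begin{thm}\label{jumps}
Let $\alpha,\beta<\omega_1^{ck}$ be additively indecomposable.
\begin{enumerate}
\item $\equiv_{(<\beta)}$ is universal if and only if $\beta=\delta\cdot\omega$ for some $\delta<\beta$.
\item If $\equiv_{(<\beta)}$ is not universal, then $\equiv_{(<\alpha)}$ is Borel reducible to it only when $\alpha=\beta$.
\end{enumerate}
\end{thm}

For instance, the relations $\equiv_{(<\omega^n)}$ for $1\leq n<\omega$ are universal, while their increasing union $\equiv_{(<\omega^\omega)}$ is not. That union is also incomparable with Turing equivalence.

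Theorem~\ref{jumps} comes from a version of part (5) for arbitrary Borel reductions. Given functions $\varphi_i$, let $\varphi_\emptyset$ be the identity and let $\varphi_{w\concat i}=\varphi_i\circ\varphi_w$.

\begin{defn}\label{iterable}
Let $E$ be a countable Borel equivalence relation on $\cantor$ containing truth-table equivalence $\equiv_{tt}$. We call $E$ \define{iterable} if there are total Borel functions $\varphi_i\colon\cantor\to\cantor$, for $i\in\omega$, such that:
\begin{enumerate}
\item[(a)] if $x\Er y$, then $y=\varphi_i(x)$ for some $i$;
\item[(b)] $x\Er\bigoplus_{w\in k^{<\omega}}\varphi_w(x)$ for all $x$ and all finite $k\geq1$.
\end{enumerate}
We call $E$ \define{admissible} if it is iterable, or is weak truth-table equivalence, or is Turing equivalence. We call $E$ \define{convex} if $x\leq_{tt}u\leq_{tt}y$ and $x\Er y$ together imply $x\Er u$.
\end{defn}

If $E\supseteq{\equiv_{tt}}$ is generated by a Borel group action and is closed under countable uniform joins in the sense of \cite{M}, then it is iterable. Definition~\ref{iterable} also allows the $\varphi_i$ to be reductions that leave the $E$-class. The equivalence relation of any quasiorder containing $\leq_{tt}$ is convex.

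\begin{thm}\label{joins}
\mbox{}
\begin{enumerate}
\item If $E$ is admissible, then the disjoint union of two copies of $E$ is not Borel reducible to $E$. In particular, $E$ is not universal.
\item Suppose $E$ and $F$ are admissible and convex, and $f$ is a Borel reduction of $E$ to $F$. Then $f(x)\Fr x$ for all $x$ in some truth-table cone. In particular, $E$ and $F$ coincide on that cone.
\end{enumerate}
\end{thm}

The closest earlier result is Steifer's recent theorem that Turing equivalence is not universal \cite{St}. It is the case $\beta=1$ of Theorem~\ref{jumps}(1), and the Turing case of Theorem~\ref{joins}(1). Our coding lemma adapts his method of decoding by repeated majority votes. For Turing invariant functions, Lemma~\ref{above} follows from a theorem of Kjos-Hanssen; see Liu \cite{L}, where the votes are also indexed by the generators of a free group. The passage from cofinal ranges to nonuniversality goes back to Dougherty and Kechris \cite{DK}.

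Our last theorem strengthens parts (1) and (2) in a different direction, by giving one upper bound for all the relations on their negative side. Roughly, a generating family has a free orbit if two of its members act as a free action of $\F_2$ on some nonempty set. The precise definition is in Section~\ref{notation}.

\begin{thm}\label{free}
If a countable Borel equivalence relation has a generating family with no free orbit, then it is uniformly Borel reducible to recursive isomorphism on $\cantor$. The same map is a reduction to many-one equivalence on $\cantor$.
\end{thm}

\begin{cor}\label{groups}
The following are equivalent for a countable group $\Gamma$.
\begin{enumerate}
\item $\Gamma$ has no subgroup isomorphic to $\F_2$.
\item The orbit relation of every Borel action of $\Gamma$ is uniformly reducible to many-one equivalence on $\cantor$.
\item The same holds for the shift action on $2^\Gamma$.
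\item The same holds for the conjugation action on the subgroups of $\Gamma$.
\end{enumerate}
When these hold, all orbit relations of Borel $\Gamma$-actions also reduce to recursive isomorphism on $\cantor$.
\end{cor}

Marks obtained reductions to recursive isomorphism on $\cantor$ after a nullset is discarded \cite[Theorem 1.8]{M}. For groups without $\F_2$, no nullset is needed. Consequently, his conjecture that recursive isomorphism on $\cantor$ is not universal \cite[Conjecture 1.9]{M} would by itself remove uniformity from \cite[Theorems 1.5(1), 1.6(1), 1.6(2)]{M}. Theorem~\ref{free} also implies the result of Day and Marks \cite{DM} that many-one equivalence is universal if every countable Borel equivalence relation is hyper-Borel-finite (Remark~\ref{hbf}).

We do not settle either of the two conjectures just cited. In particular, Theorem~\ref{joins} does not cover all of part (5), since it omits many-one equivalence. By \cite{DM}, nonuniversality in that case would give a negative answer to Slaman and Steel's open question of whether Turing equivalence is hyper-recursively-finite \cite{SS}.

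\subsection{Definitions, notation, and conventions}\label{notation}

We use the Lusin--Novikov theorem \cite[18.10]{K} freely. It says that a Borel relation with countable sections has Borel projection and is a countable union of graphs of partial Borel functions.

We write $y\leq_{tt}x$ if $y$ is the image of $x$ under a total computable map $\cantor\to\cantor$. A \define{cone} always means a set $\{x:x\geq_{tt}a\}$. A set is \define{cofinal} if it meets every cone. Lebesgue measure is denoted by $\mu$, and bits and reals are added modulo $2$.

A \define{generating family} for a relation $E$ on $X$ is a sequence $\{\varphi_i\}$ of partial Borel functions, containing the identity and closed under composition, such that $x\Er y$ exactly when $\varphi_i(x)=y$ and $\varphi_j(y)=x$ for some $(i,j)$. We then say that $x\Er y$ via $(i,j)$. A reduction $f$ is \define{uniform} if a pair of indices relating $f(x)$ to $f(y)$ can be chosen depending only on $(i,j)$.

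Given a generating family, let $t_{i,j}$ be the restriction of $\varphi_i$ to $\{x:\varphi_j(\varphi_i(x))=x\}$. This is a partial injection. Let $\F$ be the free group on the symbols $t_{i,j}$. Each reduced word $\gamma\in\F$ defines a partial injection $x\mapsto\gamma\cdot x$ whose graph lies in $E$. If $y=\delta\cdot x$, then $\gamma\cdot y$ is defined exactly when $(\gamma\delta)\cdot x$ is, and the two are then equal.

The family \define{has a free orbit} if there are a nonempty set $Z\subseteq X$ and two elements of $\F$ which restrict to permutations of $Z$ and define a free action of $\F_2$ on $Z$.

\section{Relations closed under joins}

\subsection{Cones and majority votes}

Martin's proof of the cone theorem \cite{Ma1} works for truth-table degrees.

\begin{lemma}\label{cone}
A cofinal, $\equiv_{tt}$-invariant Borel set $A$ contains a cone.
\end{lemma}

\begin{proof}
Two players alternately choose bits, and the first player wins if the resulting real is in $A$. By Borel determinacy \cite{Ma2}, one player has a winning strategy $\sigma$. If the opponent plays the bits of a real $x\geq_{tt}\sigma$, then the outcome is truth-table equivalent to $x$. So either $A$ or its complement contains the cone above $\sigma$. Cofinality excludes the second possibility.
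\end{proof}

For an admissible $E$, write $y\preceq_E x$ if $y\leq_{tt}u$ for some $u\Er x$. This relation is Borel, and it is $E$-invariant in $x$. Moreover,
\begin{equation}\label{join}
y_0\preceq_E x\ \text{ and }\ y_1\preceq_E x\quad\Longrightarrow\quad y_0\oplus y_1\preceq_E x.
\end{equation}
If $E$ is iterable, this holds because the two witnesses are columns of a single join as in Definition~\ref{iterable}(b). In the other two cases, $\preceq_E$ is just $\leq_{wtt}$ or $\leq_T$.

Fix functions $\varphi_i$ for $E$. These are the functions of Definition~\ref{iterable}, or else a list of the weak truth-table or Turing reductions, each defined where its output is total.

A \define{decoder} consists of a nonempty finite set $S$ and continuous functions $e_s\colon\cantor\to\omega$ for $s\in S$. By compactness, each $e_s$ is given by a finite table. Put $\theta_s(u)=\varphi_{e_s(u)}(u)$. We define when a pair of reals $(u,v)$ \define{elects} a bit $i$ at a given depth:
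\begin{itemize}
\item at depth $0$, it elects $u(0)+v(0)$;
\item at depth $n+1$, it elects $i$ if, for more than half of the $s\in S$, the pair $(\theta_s(u),\theta_s(v))$ is defined and elects $i$ at depth $n$.
\end{itemize}

\begin{lemma}\label{vote}
Let $E$ be admissible and fix a decoder. If $u\Er v$ and $(u,v)$ elects $b(n)$ at depth $n$ for every $n$, then $b\preceq_E u$.
\end{lemma}

\begin{proof}
Suppose first that $E$ is iterable. Choose $j$ with $v=\varphi_j(u)$, and choose $k$ larger than $j$ and all values of the $e_s$. For an arbitrary oracle $J$ with columns $J_w$, $w\in k^{<\omega}$, let $V_0(w,w')=J_w(0)+J_{w'}(0)$. Let $V_{n+1}(w,w')=1$ if
\[V_n\bigl(w\concat e_s(J_w),\ w'\concat e_s(J_{w'})\bigr)=1\]
for more than half of the $s$, and let it be $0$ otherwise. This computation halts on every oracle.

Now take $J_w=\varphi_w(u)$. By induction on $n$, if $(J_w,J_{w'})$ elects $i$ at depth $n$, then $V_n(w,w')=i$. Hence $b(n)=V_n(\emptyset,\langle j\rangle)$, and $b\leq_{tt}J\Er u$.

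For Turing or weak truth-table equivalence, define oracle programs $P_n$ as follows. The program $P_0^{u,v}$ returns $u(0)+v(0)$. The program $P_{n+1}^{u,v}$ runs one copy of $P_n$ for each $s$ in parallel, answering its queries by computing bits of $\theta_s(u)$ and $\theta_s(v)$. It returns a bit once more than half of the copies have returned that bit.

By induction, $P_n^{u,v}$ returns the elected bit whenever there is one, regardless of what the minority of copies do. So $b\leq_T u\oplus v$. In the weak truth-table case, the finitely many functionals $\theta_s$ have a common increasing computable use bound, and iterating it $n$ times bounds the use of $P_n$. So $b\leq_{wtt}u\oplus v$.
\end{proof}

\subsection{Coding into the range of a homomorphism}

Let $\Lambda$ be the free group of rank $64$, and let $S$ consist of its generators and their inverses. Identify $\cantor$ computably with $2^{\Z\times\Lambda}$. For $s\in S$, define a computable measure preserving homeomorphism by
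\[(L_sz)(k,\lambda)=z(k+1,s^{-1}\lambda).\]
For a Borel set $B$, let $B^+$ be the set of $z$ such that $L_sz\in B$ for at least half of the $s\in S$.

\begin{lemma}\label{expand}
If $\mu(B)\leq1/4$, then $\mu(B^+)\leq\mu(B)/2$.
\end{lemma}

\begin{proof}
The mean zero subspace of $L^2(\mu)$ has an orthonormal basis of Walsh functions, indexed by the nonempty finite subsets of $\Z\times\Lambda$. Since $\Lambda$ is torsion free, it permutes this basis freely. So its representation on this subspace is a multiple of the regular representation.

By Kesten's theorem \cite{Ke}, averaging over $S$ in the regular representation has norm $\sqrt{127}/64$. The operator $A\xi=|S|^{-1}\sum_s\xi\circ L_s$ is this average composed with the unitary induced by the shift in $k$. Hence $\|A\xi\|_2^2\leq\|\xi\|_2^2/32$ for mean zero $\xi$.

Take $\xi=1_B-\mu(B)$. Then $A\xi\geq1/4$ on $B^+$, so $\mu(B^+)\leq16\|A\xi\|_2^2\leq\mu(B)/2$.
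\end{proof}

The proof of the next lemma follows Steifer's argument for Turing equivalence \cite[Lemma 3.1]{St}.

\begin{lemma}\label{code}
Let $E$ be admissible, and let $f$ be a countable-to-one Borel function from a cone $C$ to $\cantor$ such that $x\equiv_{tt}y$ implies $f(x)\Er f(y)$. Then for every $b\in C$,
\[\mu\{z:b\preceq_E f(b\oplus z)\}\geq3/4.\]
\end{lemma}

\begin{proof}
Choose a Borel function $\ell\colon\cantor\to\omega$ for which $z\mapsto(\ell(z),f(b\oplus z))$ is injective, and put
\[D(z)=z(0,1_\Lambda)\concat0^{\ell(z)}\concat1\concat f(b\oplus z).\]
Then $D$ is a Borel injection and $D(z)\equiv_{tt}f(b\oplus z)$. Therefore $D(L_sz)\Er D(z)$.

The least $i$ with $\varphi_i(D(z))=D(L_sz)$ is a Borel function of $D(z)$. Every Borel function into $\omega$ agrees with a continuous one off a set of arbitrarily small $D_*\mu$-measure. So there are a decoder and a Borel set $U$ with $\mu(U)\leq1/16$ such that
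\[\theta_s(D(z))=D(L_sz)\qquad\text{for all }z\notin U\text{ and }s\in S.\]

Set $b(k)=0$ for $k<0$, and let $b_m(k,\lambda)=b(m+k)$. Then
\[L_s(z+b_m)=L_sz+b_{m+1}.\]
Let $B_{m,n}$ be the Borel set of $z$ such that, for some $j<n$, the pair $(D(z),D(z+b_m))$ fails to elect $b(m+j)$ at depth $j$. This pair always elects $b(m)$ at depth $0$.

If neither $z$ nor $z+b_m$ lies in $U$, then $\theta_s$ sends this pair to $(D(L_sz),D(L_sz+b_{m+1}))$. It follows that
\[B_{m,n+1}\subseteq U\cup(U+b_m)\cup B_{m+1,n}^+.\]
Since $B_{m,0}=\emptyset$, Lemma~\ref{expand} and induction on $n$ give
\[\mu(B_{m,n})\leq\tfrac1{16}+\tfrac1{16}+\tfrac18=\tfrac14\]
for all $m$ and $n$.

The sets $B_{0,n}$ increase with $n$, so their union has measure at most $1/4$. For $z$ outside this union, $(D(z),D(z+b_0))$ elects $b(n)$ at each depth $n$. Also $b\oplus z\equiv_{tt}b\oplus(z+b_0)$, so $D(z)\Er D(z+b_0)$. Lemma~\ref{vote} now gives $b\preceq_E D(z)$, as required.
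\end{proof}

\begin{lemma}\label{above}
Under the hypotheses of Lemma~\ref{code}, we have $x\preceq_E f(x)$ on a cone. Moreover, the $E$-saturation of $\ran(f)$ contains a cone.
\end{lemma}

\begin{proof}
Fix $a\in C$, and consider $x=(a\oplus r_0)\oplus r_1$. By Lemma~\ref{code} and Fubini's theorem, $a\oplus r_0\preceq_E f(x)$ for a set of pairs $(r_0,r_1)$ of measure at least $3/4$. Exchanging $r_0$ and $r_1$ preserves the truth-table degree of $x$, so the same is true of $a\oplus r_1$. For a pair in both sets, \eqref{join} gives $x\preceq_E f(x)$.

Thus the Borel $\equiv_{tt}$-invariant set $\{x\in C:x\preceq_E f(x)\}$ is cofinal. By the definition of $\preceq_E$, the saturation of $\ran(f)$ is then cofinal too. It is also Borel and $\equiv_{tt}$-invariant. Apply Lemma~\ref{cone} to both sets.
\end{proof}

\subsection{Nonuniversality and rigidity}

\begin{proof}[Proof of Theorem~\ref{joins}]
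For (1), a reduction of two copies of $E$ to $E$ consists of two countable-to-one homomorphisms whose ranges have disjoint saturations. By Lemma~\ref{above}, each saturation contains a cone. This is impossible, since any two cones meet.

For (2), let $Y$ be the $F$-saturation of $\ran(f)$. It contains a cone by Lemma~\ref{above}. Choose a Borel function $g\colon Y\to\cantor$ with $f(g(y))\Fr y$. Then $g$ reduces the restriction of $F$ to $Y$ to $E$. Applying Lemma~\ref{above} to both $f$ and $g$, we obtain a cone $C\subseteq Y$ on which
\[x\preceq_F f(x)\qquad\text{and}\qquad x\preceq_E g(x).\]

Observe that \eqref{join} and convexity give $(x\oplus y)\Er x$ whenever $y\preceq_E x$. The same holds for $F$.

Let $x\in C$ and put $u=x\oplus f(x)\in C$. The observation gives $u\Fr f(x)$, and hence $g(u)\Er x$. So $u\preceq_E x$. Since $u\equiv_{tt}x\oplus u$, the observation now gives $u\Er x$. Therefore $f(u)\Fr f(x)\Fr u$.

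We have shown that the Borel $\equiv_{tt}$-invariant set $\{u:f(u)\Fr u\}$ is cofinal, so it contains a cone. For $x,y$ in this cone,
\[x\Er y\iff f(x)\Fr f(y)\iff x\Fr y.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{jumps}]
If $\beta=\delta\cdot\omega$ for some $\delta<\beta$, then $\equiv_{(<\beta)}$ is universal by \cite[Theorem 1.6(4)]{M}. Suppose that $\beta$ does not have this form. Additive indecomposability then gives $\delta\cdot\omega<\beta$ for every $\delta<\beta$. We claim that $\equiv_{(<\beta)}$ is admissible.

For $\beta=1$ it is Turing equivalence. For $\beta>1$, let $\{\varphi_i\}$ list the total functions
\[x\longmapsto\{n:\Phi_e^{x^{(\delta)}}(n)\text{ halts with output }1\},\qquad e\in\omega,\ \delta<\beta,\]
where $\Phi_e$ is the $e$th Turing functional. These satisfy Definition~\ref{iterable}(a).

Given $k$, there is an $\eta<\beta$ such that each $\varphi_i(x)$ with $i<k$ is computable from $x^{(\eta)}$, uniformly in $x$. For $w\in k^{<\omega}$, the real $\varphi_w(x)$ is therefore computable from $x^{(\eta\cdot|w|)}$, uniformly in $w$. Hence
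\[x\leq_T\bigoplus_{w\in k^{<\omega}}\varphi_w(x)\leq_T x^{(\eta\cdot\omega)}.\]
Since $\eta\cdot\omega<\beta$, condition (b) holds. This proves the claim, and (1) follows from Theorem~\ref{joins}(1).

For (2), suppose that $\equiv_{(<\alpha)}$ reduces to the nonuniversal relation $\equiv_{(<\beta)}$. Then neither is universal, so both are admissible. Both are convex, and so they coincide on a cone by Theorem~\ref{joins}(2).

If $\alpha\neq\beta$, let $\delta=\min(\alpha,\beta)$ and take $x$ in this cone. Then $x$ and $x\oplus x^{(\delta)}$ lie in the cone and are related by exactly one of the two relations. This is a contradiction.
\end{proof}

\begin{remark}
Theorem~\ref{joins} has no effectivity assumption on $E$ or on the $\varphi_i$. So the proof of Theorem~\ref{jumps} also applies relative to any real $z$, for ordinals below $\omega_1^z$. It thus covers every countable additively indecomposable ordinal.
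\end{remark}

\section{Free orbits and recursive isomorphism}

\subsection{A coloring lemma}

The proof in \cite{M} that recursive isomorphism on $3^\omega$ is universal uses Borel $3$-colorings of the graphs of partial injections. In the absence of free orbits, we can replace a $3$-coloring by four $2$-colorings. The idea of starting from finite cycles comes from Marks's lemma on non-independent equivalence relations \cite[Lemma 2.3]{M2}.

Throughout this section, a coloring takes the value $0$ when its argument is undefined.

\begin{lemma}\label{color}
Let $h_0,\dots,h_3$ be partial Borel injections of a standard Borel space $X$, none having a fixed point. Suppose there is no nonempty set that is permuted by all four and on which $h_0h_1^{-1}$ and $h_2h_3^{-1}$ define a free action of $\F_2$. Then there are Borel functions $c_0,\dots,c_3\colon X\to2$ such that every $y\in X$ satisfies
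\[c_i(y)\neq c_i(h_i(y))\quad\text{for some }i<4.\]
\end{lemma}

\begin{proof}
An \define{$i$-line} is a class of the equivalence relation generated by $h_i$. Lines with different indices are regarded as different. Let $R$ be the countable Borel equivalence relation generated by all four maps.

Let $\iota$ be a partial function from $X$ to $4$. Say that $\iota$ \define{breaks} an $i$-line if that line contains either a point outside $\dom(h_i)\cap\ran(h_i)$, or a point $y\in\dom(\iota)$ with $\iota(y)\neq i$. Say that $\iota$ is \define{safe} if it breaks every line meeting its domain. To check safety, it is enough to consider the $\iota(y)$-line through each $y\in\dom(\iota)$. A broken line stays broken when $\iota$ is extended.

We first show that each $R$-class $Z$ contains the domain of a nonempty finite safe function. If some $y\in Z$ lies outside $\dom(h_i)\cap\ran(h_i)$, use the function $y\mapsto i$.

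Otherwise all four maps permute $Z$. By hypothesis, some nontrivial reduced word in $h_0h_1^{-1}$ and $h_2h_3^{-1}$ fixes a point of $Z$. When this word is written out in the $h_i^{\pm1}$, consecutive letters have different indices, and each letter moves the point to which it is applied. So the word gives a walk without backtracking that returns to its start, in the bipartite incidence graph of points and lines of $Z$. This graph therefore contains a simple cycle
\[y_0,L_0,y_1,L_1,\dots,y_{k-1},L_{k-1},y_0.\]
Let $\iota(y_j)$ be the index of $L_j$. Reading subscripts modulo $k$, the distinct lines $L_j$ and $L_{j+1}$ share the point $y_{j+1}$, so their indices differ. Hence $L_j$ is broken, and $\iota$ is safe.

Every Borel collection of nonempty finite subsets of $R$-classes has a Borel maximal pairwise disjoint subcollection \cite[Lemma 7.3]{KM}. Apply this to the domains of finite safe functions, and choose a safe function on each selected set in a Borel way. Their union is a Borel safe function $\iota_0$. By maximality, its domain meets every $R$-class.

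Given $\iota_k$, extend it to each new point $y$ that lies on a line meeting $\dom(\iota_k)$, letting $\iota_{k+1}(y)$ be the least index of such a line. That line is already broken, so $\iota_{k+1}$ is safe. The union $\iota=\bigcup_k\iota_k$ is a total Borel function which breaks every line.

Let $G_i$ be the graph joining $y$ to $h_i(y)$ whenever $y\in\dom(h_i)$ and $\iota(y)=i$. Each $i$-line either has an endpoint or has lost an edge. So every component of $G_i$ is a finite path, possibly a single point, or a ray.

A component contains at most one point outside $\dom(h_i)$. Take this point as its root if there is one. Otherwise take its least endpoint in a fixed Borel linear order. Let $c_i$ be $1$ at even distance from the root and $0$ at odd distance. Then $c_i(y)\neq c_i(h_i(y))$ for $i=\iota(y)$, including when $h_i(y)$ is undefined.
\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem~\ref{free}]
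We may assume that $E$ is defined on a Borel set $X\subseteq\cantor$. Let $\F$ be as in Section~\ref{notation}, and identify $\F\times\omega$ computably with $\omega$. Following the coding scheme of \cite{M}, we will choose Borel functions $c_n\colon X\to2$, called columns, and put
\[f(x)(\gamma,n)=c_n(\gamma\cdot x).\]
If $x\Er y$ via $(i,j)$, then $f(y)(\gamma,n)=f(x)(\gamma t_{i,j},n)$. So, whatever the columns are, $f$ is a uniform homomorphism to recursive isomorphism. It remains to arrange that $f(x)\equiv_m f(y)$ implies $x\Er y$.

A \define{pattern} is a computable sequence $p=(\gamma^p_n,m^p_n)_{n\in\omega}$ in $\F\times\omega$. Let $P_n^p(x,y)$ denote the equation
\[c_n(y)=c_{m^p_n}(\gamma^p_n\cdot x).\]
If $f(y)\leq_m f(x)$, then looking at the coordinates $(1,n)$ gives a pattern $p$ such that $P^p_n(x,y)$ holds for all $n$.

Call $p$ \define{wild} if the set $\{m^p_n:m^p_n\neq n\}$ is infinite, and \define{tame} otherwise. For tame $p$, fix a strict upper bound $M_p$ for this set.

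\smallskip
\emph{Allocating the columns.} Make a single list of all wild patterns and all ordered pairs of tame patterns. Go through the list, at each step reserving numbers larger than all those reserved earlier.
\begin{itemize}
\item For a wild $p$, reserve two distinct numbers of the form $n$ and $m^p_n$. Wildness lets us take both as large as we like.
\item For a tame pair $(p,q)$, reserve four numbers $n_0,\dots,n_3$ larger than $M_p$ and $M_q$.
\end{itemize}
After each step, reserve one further number and place it in a set $K$.

If $n$ is the $k$th element of $K$, put $c_n(x)=x(k)$. If $n$ is never reserved, put $c_n=0$. For the two numbers reserved for a wild $p$, put $c_n=1$ and $c_{m^p_n}=0$. Then $P^p_n(x,y)$ fails for all $x$ and $y$.

\smallskip
\emph{The columns for a tame pair.} We define these in the order of the list. When we reach $(p,q)$, all columns with index in $K$ or below $\max(M_p,M_q)$ have been defined. By tameness, these are the only columns that occur in the equations $P^p_n$ and $P^q_n$ for $n\in K$.

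Put $g(y)=x$ if $x$ and $y$ are $E$-inequivalent and
\[P^p_n(x,y)\ \text{ and }\ P^q_n(y,x)\quad\text{hold for all }n\in K.\]
The first family of equations determines $y$ from $x$, and the second determines $x$ from $y$. So $g$ is a partial Borel injection. We will ensure that
\begin{equation}\label{diag}
\text{for each }y\in\dom(g),\text{ one of the equations }P^p_{n_i}(g(y),y)\text{ fails.}
\end{equation}

Suppose first that one of the four reserved numbers $n$ has $m^p_n\neq n$. Then $m^p_n<M_p$, so that column is already defined. For $y\in\dom(g)$, put
\[c_n(y)=1-c_{m^p_n}(\gamma^p_n\cdot g(y)),\]
and set all other values of the four columns to $0$. This gives \eqref{diag}.

Otherwise $m^p_{n_i}=n_i$ for all $i<4$. Put $\delta_i=\gamma^p_{n_i}$ and $h_i(y)=\delta_i\cdot g(y)$. These are partial Borel injections. They have no fixed points, since $g(y)$ is never $E$-equivalent to $y$.

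On any set permuted by all four $h_i$, the maps $h_0h_1^{-1}$ and $h_2h_3^{-1}$ agree with $\delta_0\delta_1^{-1}$ and $\delta_2\delta_3^{-1}$, because $g$ cancels. As the generating family has no free orbit, Lemma~\ref{color} applies. Taking its four colorings as the columns $c_{n_i}$ gives \eqref{diag}.

\smallskip
\emph{Verification.} Suppose that $f(x)\equiv_m f(y)$. Choose patterns $p,q$ such that $P^p_n(x,y)$ and $P^q_n(y,x)$ hold for every $n$. Neither pattern can be wild. If $x$ and $y$ were $E$-inequivalent, then the map $g$ for $(p,q)$ would satisfy $g(y)=x$, contradicting \eqref{diag}. Hence $x\Er y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{groups}]
For a $\Gamma$-action, each element of $\F$ acts as a restriction of an element of $\Gamma$. A free orbit would therefore give a copy of $\F_2$ in $\Gamma$. So Theorem~\ref{free} shows that (1) implies (2) and the final assertion. Clearly (2) implies (3) and (4).

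If $\Gamma$ contains $\F_2$, then the actions in (3) and (4) are uniformly universal, whereas many-one equivalence on $\cantor$ is not \cite[Theorem 1.6(1),(2),(5)]{M}. Since uniform reductions compose, (3) and (4) both fail.
\end{proof}

\begin{remark}\label{hbf}
Let $E$ be induced by a Borel action of a countable group $\Gamma$. If $E$ is hyper-Borel-finite in the sense of \cite{DM}, then it is an increasing union of Borel equivalence relations $E_k$ such that no $E_k$-class contains an infinite set of the form $\{\gamma^n\cdot x:n\in\omega\}$.

Restrict each $\gamma\in\Gamma$ to each of the sets $\{x:\gamma\cdot x\mathrel{E_k}x\}$, and close under composition. Every member of the resulting generating family is a restriction of a group element, with graph inside some $E_k$. So no element of $\F$ has an infinite forward orbit, and Theorem~\ref{free} applies. Thus Theorem~\ref{free} replaces the absence of infinite sequences in \cite{DM} by the weaker requirement that there be no free $\F_2$-orbit.
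\end{remark}

\begin{question}
Does some universal countable Borel equivalence relation have a generating family with no free orbit?
\end{question}

By Theorem~\ref{free}, a positive answer would refute both Conjecture 1.4 and Conjecture 1.9 of \cite{M}. By Remark~\ref{hbf} and \cite{DM}, a negative answer would settle the question of Slaman and Steel negatively.

\end{document}
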